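\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Points on nodal lines with two orthogonal directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Laplace eigenfunction with eigenvalue $E$ on the flat torus, Rudnick and Wigman
bounded the number of nodal points with a given normal direction by $2E/\pi^2$, whenever
it is finite. We show that the counts for two orthogonal directions, together with a
weighted count of the singular points, add up to less than $E/2\pi$. For a single direction
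the constant $1/2\pi$ is optimal among trigonometric polynomials with frequencies in the
corresponding disk, and among eigenfunctions it is optimal up to a factor smaller than $1.21$.
We deduce bounds for the total curvature and for the number of nodal domains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal directions}

Let $f$ be a real eigenfunction of the Laplacian on $\Tb^2=\R^2/\Z^2$, so that
$-\Delta f=Ef$ with $E=4\pi^2n>0$. Rudnick and Wigman \cite{RW} introduced the quantity
\[
N_\zeta(f)=\#\left\{x\in\Tb^2:\ f(x)=0,\ \nabla f(x)\ne0,\
\frac{\nabla f(x)}{\|\nabla f(x)\|}=\pm\zeta\right\},\qquad \zeta\in S^1 .
\]
It is infinite if the nodal set contains a closed geodesic orthogonal to $\zeta$. They
proved, using B\'ezout's theorem, that away from such geodesics there are at most
\begin{equation}\label{eq:RW}
\frac{2}{\pi^2}E=8n
\end{equation}
points to count, and they observed that the proof applies to general trigonometric
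polynomials of comparable degree. They also computed the mean of $N_\zeta$ for arithmetic
random waves, which shows that $E$ is the right order of magnitude. Random models
were studied further by Eswarathasan and Wigman \cite{EW}. We know of no earlier
improvement of \eqref{eq:RW}.

In this note we ask for the best constant in \eqref{eq:RW}, and for the restrictions that
the eigenvalue equation imposes beyond a bound on the degree.

\subsection{An upper bound for orthogonal directions}

\begin{notation}
Let $f=\sum_{\lambda\in\Z^2}c_\lambda e(\langle\lambda,x\rangle)$ be a nonzero real
trigonometric polynomial, where $e(t)=e^{2\pi it}$.
\begin{enumerate}
\item The \emph{Newton polygon} $P(f)$ is the convex hull of $\{\lambda: c_\lambda\neq0\}$,
and $|P(f)|$ is its area.
\item $N^*_\zeta(f)$ is the number of those points counted by $N_\zeta(f)$ that do not lie
on a closed geodesic orthogonal to $\zeta$ and contained in $f^{-1}(0)$. If there is no such
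geodesic, for instance if $\zeta$ is irrational, then $N^*_\zeta(f)=N_\zeta(f)$.
\item $\sing(f)=\{p: f(p)=0,\ \nabla f(p)=0\}$, and $m_p$ is the order of vanishing of $f$ at $p$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{thm:main}
Let $f$ be a toral eigenfunction with eigenvalue $E>0$. Then for every $\zeta\in S^1$,
\begin{equation}\label{eq:main}
N^*_\zeta(f)+N^*_{\zeta^\perp}(f)+\sum_{p\in\sing(f)}m_p(m_p-1)\ \le\ 2|P(f)|\ <\ \frac{E}{2\pi}.
\end{equation}
\end{theorem}

Thus two orthogonal directions together contribute less than $2\pi n$, where \eqref{eq:RW}
allows $16n$. The first inequality in \eqref{eq:main} is an equality for eigenfunctions of
arbitrarily large eigenvalue; see Appendix~\ref{sec:equality}. The second holds because $P(f)$
is inscribed in a circle of radius $\sqrt n$.

For one direction, the bound $2|P(f)|$ comes simply from replacing B\'ezout's theorem by
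the theorem of Kouchnirenko and Bernstein \cite{Ku,Be}. That argument gives $4|P(f)|$ for
the pair. The additional factor of two is specific to eigenfunctions. It comes from the fact
that, along a nodal line parametrised by arc length,
\[
\frac{d}{ds}\big(\partial_\zeta f\cdot\partial_{\zeta^\perp}f\big)
=\pm\|\nabla f\|\cdot\partial^2_{\zeta^\perp}f .
\]
By Rolle's theorem, the zeros of \emph{both} first derivatives on the nodal line are then
controlled by those of a \emph{single} eigenfunction.

\subsection{The best constant}

For the wider class of trigonometric polynomials we can determine the maximum of
$N_\zeta$. Let $\mathcal T_E$ be the set of nonzero real trigonometric polynomials whose
frequencies satisfy $4\pi^2\|\lambda\|^2\le E$.

\begin{theorem}\label{thm:trig}
Let $\zeta\in S^1$.
\begin{enumerate}
\item Every nonzero real trigonometric polynomial satisfies $N^*_\zeta(f)\le2|P(f)|$.
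\item Let $P=-P$ be a convex lattice polygon of positive area with no edge parallel to $\zeta$.
Then there is a real trigonometric polynomial $f$ with $P(f)=P$ and
$N_\zeta(f)=N_\zeta^*(f)=2|P|$.
\item As $E\to\infty$,
\[
\max\{N_\zeta(f):\ f\in\mathcal T_E,\ N_\zeta(f)<\infty\}\sim\frac{E}{2\pi}.
\]
\end{enumerate}
\end{theorem}

The examples in (2) are small perturbations of a union of closed geodesics, in the manner of
Brusotti's classical theorem on the independent smoothing of nodes \cite{Br}. An eigenspace has
far too few parameters for this construction. Nevertheless, a different one comes close.

\begin{theorem}\label{thm:lower}
For every $\zeta\in S^1$ and $\varepsilon>0$ there are toral eigenfunctions $f$ of arbitrarily
large eigenvalue $E$ such that
\[
\left(\frac{3\sqrt3}{4\pi^2}-\varepsilon\right)E\le N_\zeta(f)<\infty .
\]
\end{theorem}

Hence the best constant $C$ for which eigenfunctions satisfy $N_\zeta^*(f)\le C\cdot E$ lies in the range
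\[
0.1316\ldots=\frac{3\sqrt3}{4\pi^2}\le C\le\frac1{2\pi}=0.1591\ldots,
\]
to be compared with $2/\pi^2=0.2026\ldots$ in \eqref{eq:RW}. We have not been able to
determine $C$, nor to decide whether $C<1/2\pi$. The lower bound corresponds to a regular
hexagon in place of the disk, and we know of no eigenfunction that exceeds it.

\subsection{Total curvature and nodal domains}

Let $K(f)=\int|\kappa|\,ds$ be the total curvature of the nonsingular part of the nodal set.
Bourgain and Rudnick \cite{BR} showed that $K(f)\ll E$, by integrating a bound for the number of
tangencies over all directions. The same integration applied to Theorem~\ref{thm:main} gives:

\begin{corollary}\label{cor:curv}
Every toral eigenfunction with eigenvalue $E>0$ satisfies $K(f)\le\pi|P(f)|<E/4$.
\end{corollary}

Let $\nu(f)$ denote the number of nodal domains. For the $j$-th Dirichlet eigenfunction
$\phi_j$ of a planar domain, Pleijel \cite{Pl} proved that
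$\limsup\nu(\phi_j)/j\le0.691\ldots$, and Polterovich \cite{Po} conjectured that the
optimal constant is $2/\pi=0.636\ldots$. Jung \cite{Ju} obtained the bound $2/\pi$ for
eigenfunctions of the square without interior singular points. In that setting we get $1/2$.

\begin{corollary}\label{cor:domains}
Every toral eigenfunction with eigenvalue $E>0$ satisfies
\begin{equation}\label{eq:domains}
\nu(f)\le\frac{E}{8\pi}+\frac12\#\sing(f)+\frac2\pi\sqrt E+1 .
\end{equation}
If $\phi_j$ is a $j$-th Dirichlet eigenfunction of the square, with $S_j$ interior singular points, then
\[
\nu(\phi_j)\le\frac{j+S_j}{2}+O(\sqrt j).
\]
\end{corollary}

\section{The upper bound: proof of Theorem \ref{thm:main}}

\subsection{Laurent polynomials and mixed areas}

As in \cite{RW}, we identify a trigonometric polynomial
$\sum c_\lambda e(\langle\lambda,x\rangle)$ with the Laurent polynomial
$\sum c_\lambda z^\lambda$ by means of $z=(e(x_1),e(x_2))$. This substitution is a local
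biholomorphism $\C^2\to(\C^*)^2$. We use the same letter for both objects, and divisibility
refers to the unique factorisation domain $\C[z_1^{\pm1},z_2^{\pm1}]$.

Newton polygons satisfy $P(FG)=P(F)+P(G)$, and $P(g)\subseteq P(f)$ if $g$ is a
derivative of $f$. The mixed area of compact convex sets,
\[
V(A,B)=\tfrac12\big(|A+B|-|A|-|B|\big),
\]
is nonnegative, monotone and Minkowski additive in each variable, and $V(A,A)=|A|$.

\begin{theorem}[Bernstein \cite{Be}; see also {\cite[\S5.5]{Fu}}]\label{thm:Bernstein}
Let $F,G$ be nonzero Laurent polynomials in two variables. The number of isolated solutions of
$F=G=0$ in $(\C^*)^2$, counted with intersection multiplicity, is at most $2V(P(F),P(G))$.
\end{theorem}

\subsection{Auxiliary lemmas}

For the rest of this section $f$ is an eigenfunction with $E>0$. We first recall the local
structure of its nodal set (cf.\ \cite{Ch}).

At a zero $p$ of order $m$, the lowest term in the Taylor expansion of $f$ is a homogeneous
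harmonic polynomial of degree $m$, hence a product of $m$ pairwise independent real linear
forms. Take linear coordinates $(u,v)$ centred at $p$ in which this term contains $v^m$. Then
$u^{-m}f(u,ut)$ is analytic, and at $u=0$ it is a polynomial in $t$ with $m$ simple real roots.
The implicit function theorem and the Weierstrass preparation theorem now give, near $p$,
\begin{equation}\label{eq:local}
f=U\cdot\ell_1\cdots\ell_m,\qquad U(p)\ne0,
\end{equation}
where $\ell_j=v-ut_j(u)$ are real analytic and have pairwise independent differentials at $p$.

So $m$ smooth analytic branches with distinct tangents pass through $p$. The pairs
(nodal point, branch through it) form a compact analytic $1$-manifold. Its finitely many
components are immersed closed curves $\gamma:\R/L_\gamma\Z\to\Tb^2$, which we parametrise
by arc length and call the \emph{nodal loops}. Altogether they pass exactly $m_p$ times through
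each nodal point $p$.

For an analytic function $h\not\equiv0$ on a circle, let $Z(h)$ be the number of its zeros,
counted with multiplicity. Put $\xi=\zeta^\perp$, and let the subscripts $1$ and $2$ denote
differentiation in the directions $\zeta$ and $\xi$. On a nodal loop write
$\gamma'=a\zeta+b\xi$, so that $a^2+b^2=1$. Since $\nabla f\perp\gamma'$, there is a periodic
analytic function $\rho=\rho_\gamma$ such that
\begin{equation}\label{eq:rho}
f_1\circ\gamma=\rho b,\qquad f_2\circ\gamma=-\rho a .
\end{equation}

\begin{lemma}\label{lem:rho}
We have $\sum_\gamma Z(\rho_\gamma)=\sum_{p\in\sing(f)}m_p(m_p-1)$, the first sum being over
all nodal loops.
\end{lemma}

\begin{proof}
On the branch $\ell_1=0$ of \eqref{eq:local} we have
$\nabla f=U\ell_2\cdots\ell_m\nabla\ell_1$, and each of $\ell_2,\dots,\ell_m$ has a simple zero at
$p$. Since $|\rho|=\|\nabla f\|$, the function $\rho$ vanishes to order exactly $m_p-1$ at each
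of the $m_p$ passages through $p$.
\end{proof}

Let $w(\gamma)$ be the number of points of $\gamma$ that are counted by $N^*_\zeta(f)$ or by
$N^*_\xi(f)$. The following lemma is the key step.

\begin{lemma}\label{lem:Rolle}
Let $\gamma$ be a nodal loop.
\begin{enumerate}
\item If $f_{22}\circ\gamma\not\equiv0$, then $w(\gamma)+Z(\rho)\le Z(f_{22}\circ\gamma)$.
\item If $f_{22}\circ\gamma\equiv0$, then $w(\gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=(f_1f_2)\circ\gamma=-\rho^2ab$. On the nodal set $f_{11}+f_{22}=-Ef=0$. Hence, by
\eqref{eq:rho},
\begin{equation}\label{eq:identity}
\begin{split}
Q'&=(af_{11}+bf_{12})f_2+(af_{12}+bf_{22})f_1\\
&=\rho\,(b^2f_{22}-a^2f_{11})=\rho f_{22},
\end{split}
\end{equation}
with all derivatives of $f$ evaluated along $\gamma$. Note also that the normal to $\gamma$ is
$\pm\zeta$ exactly where $a=0$, and is $\pm\xi$ exactly where $b=0$.

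In case (1), $Q$ is not constant. Rolle's theorem on the circle gives $Z(Q)\le Z(Q')$: a zero of
$Q$ of order $k$ is a zero of $Q'$ of order $k-1$, and $Q'$ has a further zero in each of the open arcs into
which the zeros of $Q$ cut the circle. By \eqref{eq:identity} this reads
\[
2Z(\rho)+Z(a)+Z(b)\le Z(\rho)+Z(f_{22}\circ\gamma),
\]
and the claim follows from $w(\gamma)\le Z(a)+Z(b)$.

In case (2), $Q$ is constant. If $Q\ne0$, then $a$ and $b$ have no zeros and $w(\gamma)=0$. If
$Q=0$, then by analyticity $a\equiv0$ or $b\equiv0$; by symmetry assume the former. Then $\gamma$ is
a closed geodesic orthogonal to $\zeta$. Its points are excluded from $N^*_\zeta(f)$ by
definition, and they do not contribute to $N^*_\xi(f)$ because $b=\pm1$.
\end{proof}

\begin{lemma}\label{lem:loops}
Let $F$ be an irreducible Laurent polynomial, and let $\mathcal L$ be a set of nodal loops on which
$F$ vanishes identically. If $g$ is a trigonometric polynomial with $F\nmid g$, then
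$g\circ\gamma\not\equiv0$ for all $\gamma\in\mathcal L$, and
\[
\sum_{\gamma\in\mathcal L}Z(g\circ\gamma)\le2V(P(F),P(g)).
\]
\end{lemma}

\begin{proof}
Since $F$ and $g$ are coprime, they have finitely many common zeros in $(\C^*)^2$. This proves the
first assertion. Each passage of a loop $\gamma\in\mathcal L$ through a point $p$ complexifies
to a smooth branch of the curve $F=0$ at $p$. Different passages give different branches, as their
tangents differ. The intersection multiplicity of $F$ and $g$ at $p$ is the sum of the orders of
vanishing of $g$ along all branches of $F=0$ at $p$. It is therefore at least the contribution of
$p$ to the left-hand side, and Theorem~\ref{thm:Bernstein} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Factor $f=F_1\cdots F_r$ into irreducible Laurent polynomials. By analyticity, on every nodal
loop some $F_i$ vanishes identically. Choose one such $i$ for each loop, and let $\mathcal L_i$ be
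the set of loops assigned to $i$. We claim that
\begin{equation}\label{eq:each factor}
\sum_{\gamma\in\mathcal L_i}\big(w(\gamma)+Z(\rho_\gamma)\big)\le2V(P(F_i),P(f)).
\end{equation}
We may assume that $\mathcal L_i\ne\emptyset$.

If $F_i\nmid f_{22}$, then \eqref{eq:each factor} follows from Lemma~\ref{lem:loops} with $g=f_{22}$,
Lemma~\ref{lem:Rolle}(1), and $P(f_{22})\subseteq P(f)$.

If $F_i\mid f_{22}$, then $w(\gamma)=0$ for all $\gamma\in\mathcal L_i$, by Lemma~\ref{lem:Rolle}(2).
Choose a direction $\eta$ such that $g=\partial_\eta f$ is nonzero at some point of some loop in
$\mathcal L_i$. Then $F_i\nmid g$. By \eqref{eq:rho}, $g\circ\gamma$ is $\rho_\gamma$ times an
analytic function, so $Z(\rho_\gamma)\le Z(g\circ\gamma)$. Again Lemma~\ref{lem:loops} gives
\eqref{eq:each factor}.

Now sum \eqref{eq:each factor} over $i$. By Lemma~\ref{lem:rho}, the left-hand sides add up to the
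left-hand side of \eqref{eq:main}. Since $P(F_1)+\dots+P(F_r)=P(f)$, the right-hand sides add up to
$2V(P(f),P(f))=2|P(f)|$. Finally, $|P(f)|<\pi n=E/4\pi$.
\end{proof}

\section{Trigonometric polynomials: proof of Theorem \ref{thm:trig}}

We keep the notation $\xi=\zeta^\perp$, and consider the system
\begin{equation}\label{eq:system}
f=\partial_\xi f=0 .
\end{equation}
A real solution is \emph{nondegenerate} if the Jacobian of $(f,\partial_\xi f)$ does not vanish
there. Such a solution is isolated and has $\nabla f\ne0$, so it is counted by $N^*_\zeta(f)$.
By the implicit function theorem it persists under $C^2$-small changes of $f$ and small changes
of $\xi$.

\subsection{Proof of part (1)}

Let $p$ be a point counted by $N_\zeta(f)$, and suppose that it is not isolated among the
complex solutions of \eqref{eq:system}. The complex curve $f=0$ is smooth at $p$, so
$\partial_\xi f$ vanishes on it identically near $p$. The real nodal arc through $p$ is then a
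segment parallel to $\xi$, and by analyticity $f$ vanishes on the whole geodesic extending it.
As $f\not\equiv0$, this geodesic is not dense, so it is closed. Therefore every point counted by
$N^*_\zeta(f)$ is an isolated complex solution. If $\partial_\xi f\equiv0$ there are none, and
otherwise Theorem~\ref{thm:Bernstein} bounds their number by
$2V(P(f),P(\partial_\xi f))\le2|P(f)|$. \qed

\subsection{Proof of parts (2) and (3)}

A centrally symmetric polygon is the Minkowski sum of segments, one for each pair of opposite
edges. Splitting these into primitive segments, we write
\[
P=\sum_{j=1}^r\left[-\tfrac12v_j,\tfrac12v_j\right],\qquad |P|=\sum_{i<j}|\det(v_i,v_j)|,
\]
with primitive vectors $v_j\in\Z^2$, repetitions allowed, none of them parallel to $\zeta$.
One of the sums $\frac12\sum\pm v_j$ is a vertex of $P$, so all of them belong to $\Z^2$. Hence
\[
h=h_1\cdots h_r,\qquad h_j(x)=\sin\pi(\langle v_j,x\rangle-t_j),
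\]
is a real trigonometric polynomial on $\Tb^2$ with $P(h)=P$. Its nodal set is the union of the closed
geodesics $L_j=\{\langle v_j,x\rangle\equiv t_j \bmod 1\}$. Choose the $t_j$ successively so that the $L_j$
are distinct and no three of them have a common point. Since
$\#(L_i\cap L_j)=|\det(v_i,v_j)|$, there are exactly $|P|$ crossing points, which we call nodes.

\begin{lemma}\label{lem:interp}
There is a real trigonometric polynomial $g$ with frequencies in $P$ that takes arbitrarily
prescribed real values at the nodes.
\end{lemma}

\begin{proof}
It suffices to find, for each node $p\in L_i\cap L_j$, such a polynomial that vanishes at all nodes
except $p$. Let $\Lambda=\Z v_i+\Z v_j$ and $\sigma=\frac12(v_i+v_j)$. The set
$R=\Z^2\cap\{sv_i+tv_j:0\le s,t<1\}$ is a system of representatives for $\Z^2/\Lambda$. Lift $p$ to
$\R^2$ and put
\[
g_p(x)=\operatorname{Re}\Big(\sum_{\mu\in R}e(\langle\mu-\sigma,x-p\rangle)\Big)\cdot
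\prod_{l\ne i,j}h_l(x).
\]
The frequencies of $g_p$ are of the form $\pm(\mu-\sigma)+\frac12\sum_{l\ne i,j}\pm v_l$, so they lie in
$P\cap\Z^2$. Clearly $g_p(p)\ne0$, and the product vanishes at every node outside $L_i\cap L_j$.
If $x$ is a point of $L_i\cap L_j$ other than $p$, then $\mu\mapsto e(\langle\mu,x-p\rangle)$ is a
nontrivial character of $\Z^2/\Lambda$, and the sum over $R$ vanishes.
\end{proof}

At a node $p\in L_i\cap L_j$ we have $h(p+u)=B_p(u)+O(\|u\|^3)$, where $B_p(u)$ is a nonzero
multiple of $\langle v_i,u\rangle\langle v_j,u\rangle$. This quadratic form is nondegenerate and
indefinite, and $B_p(\xi)\ne0$ because neither $v_i$ nor $v_j$ is parallel to $\zeta$. We can
therefore choose a vector $\omega$ such that
\[
B_p(\alpha\xi+\beta\omega)=B_p(\xi)(\alpha^2-\beta^2)\qquad\text{for all }\alpha,\beta\in\R .
\]
Take $g$ as in Lemma~\ref{lem:interp} with $g(p)=B_p(\xi)$ at every node, and let
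$f=h+\varepsilon^2g$. As $\varepsilon\to0$,
\[
\varepsilon^{-2}f\big(p+\varepsilon(\alpha\xi+\beta\omega)\big)\longrightarrow
B_p(\xi)(\alpha^2-\beta^2+1)
\]
in $C^2$ on compact sets. The limit and its $\alpha$-derivative have the two nondegenerate common
zeros $(0,\pm1)$. So for small $\varepsilon$ the system \eqref{eq:system} has two nondegenerate
solutions near each node, and $N^*_\zeta(f)\ge2|P|$. Also $P(f)=P$ for small $\varepsilon$, so
equality holds by part (1).

A closed geodesic orthogonal to $\zeta$ in $f^{-1}(0)$ would give $f$ a factor $z^v-e(t)$ with $v$
parallel to $\zeta$. Then $P$ would have an edge parallel to $\zeta$, contrary to our assumption.
Thus $N_\zeta(f)=N^*_\zeta(f)$, which proves (2).

The upper bound in (3) follows from (1). For the lower bound, given $\delta>0$, choose a convex polygon
$P_0=-P_0$ in the unit disk with rational vertices, with area exceeding $\pi-\delta$, and with no edge
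parallel to $\zeta$. Let $q$ be a common denominator of the vertices, and apply (2) to $kP_0$, where $k$ is
the largest multiple of $q$ not exceeding $\sqrt E/2\pi$. This gives $f\in\mathcal T_E$ with
$N_\zeta(f)=2k^2|P_0|\ge(\pi-\delta-o(1))E/2\pi^2$. \qed

\medskip

If $B_p(\zeta)$ and $B_p(\xi)$ have the same sign at some node, then the same argument produces two
points with normal $\pm\xi$ near that node as well. In that case $N^*_\zeta(f)+N^*_\xi(f)>2|P|$, so
Theorem~\ref{thm:main} does not extend to general trigonometric polynomials.

\section{Eigenfunctions with many directional points: proof of Theorem \ref{thm:lower}}

\subsection{A family of examples}

\begin{lemma}\label{lem:Pell}
Let $a,b$ be positive integers with $a^2-3b^2=1$, and let $n=a^2+b^2$. There are an eigenfunction $f$
with eigenvalue $4\pi^2n$ and a nonempty open arc $I\subset S^1$ such that
$12ab\le N_\zeta(f)<\infty$ for all $\zeta\in I$.
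\end{lemma}

\begin{proof}
Use the coordinates $(X,Y)=2\pi(x_1,x_2)$, and consider
\[
f_\varepsilon=\sin aX\sin bY+\varepsilon\big(\cos(X+\varphi)\sin2bY+\delta\cos aX\cos bY\big).
\]
Its frequencies are $(\pm a,\pm b)$ and $(\pm1,\pm2b)$. Since $1+4b^2=a^2+b^2$, it is an eigenfunction
with eigenvalue $4\pi^2n$. We look for solutions of \eqref{eq:system} near the $2a$ lines
$X=X_j=\pi j/a$, $0\le j<2a$.

Fix $\varphi$ so that all the numbers $\beta_j=(-1)^j\cos(X_j+\varphi)$ are nonzero. Put
$T=\min_j|\beta_j|$ and $\tau=bT/a$. The polynomial $2\beta_jt^3-Tt^2$ has a simple root
$T/2\beta_j\in[-\frac12,\frac12]$, and a double root at $0$ which is a local maximum. We may therefore fix
$\delta>0$ so small that, for every $j$, the equation
\begin{equation}\label{eq:cubic}
2\beta_jt^3-Tt^2+\delta=0
\end{equation}
has three simple roots in $(-1,1)\setminus\{0\}$.

Let $\xi$ be the direction of $(\varepsilon\tau,1)$, and substitute $X=X_j+\varepsilon U$. Then
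$\partial_\xi$ is a multiple of $D=\tau\partial_U+\partial_Y$, and as $\varepsilon\to0$,
\[
(-1)^j\varepsilon^{-1}f_\varepsilon\longrightarrow H=aU\sin bY+\beta_j\sin2bY+\delta\cos bY
\]
in $C^2$ on compact subsets of $\R\times(\R/2\pi\Z)$. Where $t=\sin bY\neq0$, we have
\[
H=t\cdot(aU+R(Y)),\qquad R(Y)=2\beta_j\cos bY+\delta\cot bY .
\]
There the system $H=DH=0$ is equivalent to
\[
aU+R(Y)=0,\qquad a\tau+R'(Y)=0,
\]
and a solution is nondegenerate precisely when $R''(Y)\ne0$. The first equation determines $U$. Since
\[
a\tau+R'(Y)=-\frac{b}{t^2}\big(2\beta_jt^3-Tt^2+\delta\big),
\]
the second is \eqref{eq:cubic}. Each of its three roots corresponds to $2b$ values of $Y$ modulo $2\pi$. At
all of these $R''(Y)\ne0$, because the root is simple and $\cos bY\ne0$.

Hence, for small $\varepsilon>0$, the system \eqref{eq:system} for $f=f_\varepsilon$ has at least $6b$
nondegenerate solutions within $O(\varepsilon)$ of each of the $2a$ lines, that is, at least $12ab$ in total.
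Fix such an $\varepsilon$. These solutions persist for all $\zeta$ in an open arc $I$. The nodal set of $f$
contains only finitely many closed geodesics, so after shrinking $I$ we have
$N_\zeta(f)=N^*_\zeta(f)<\infty$ for $\zeta\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Pell's equation $a^2-3b^2=1$ has infinitely many solutions, and along them
\[
\frac{12ab}{a^2+b^2}\longrightarrow3\sqrt3 .
\]
For each solution let $f$ and $I$ be as in Lemma~\ref{lem:Pell}. Identify $\R^2$ with $\C$. Given $\zeta$,
choose a nonzero Gaussian integer $\alpha$ with $\zeta'=\alpha\zeta/|\alpha|\in I$. The map
$x\mapsto\alpha x$ is a covering of $\Tb^2$ of degree $|\alpha|^2$, and locally it is a similarity. Hence
$f^\alpha(x)=f(\alpha x)$ is an eigenfunction with eigenvalue $E=4\pi^2(a^2+b^2)|\alpha|^2$, and
\[
\infty>N_\zeta(f^\alpha)=|\alpha|^2N_{\zeta'}(f)\ge\frac{12ab}{a^2+b^2}\cdot\frac{E}{4\pi^2}.\qedhere
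\]
\end{proof}

\section{Curvature and nodal domains: proofs of Corollaries \ref{cor:curv} and \ref{cor:domains}}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
Apply the area formula to the normal direction of the nodal loops, taken modulo $\pi$. For all but finitely
many $\theta$, the direction $e^{i\theta}$ is attained exactly $N^*_{e^{i\theta}}(f)$ times. Therefore
\[
K(f)=\int_0^\pi N^*_{e^{i\theta}}(f)\,d\theta
=\int_0^{\pi/2}\big(N^*_{e^{i\theta}}(f)+N^*_{ie^{i\theta}}(f)\big)\,d\theta\le\pi|P(f)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domains}]
The nodal set $G$ is a finite graph in which a singular point $p$ has degree $2m_p$. If $G$ has $c$
connected components, its first Betti number is $c+\sum_p(m_p-1)$. The group $H_2(\Tb^2,G)$ has rank
$\nu(f)$, so the exact sequence $H_2(\Tb^2)\to H_2(\Tb^2,G)\to H_1(G)$ gives the Euler inequality
(cf.\ \cite[\S4]{Ju})
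\begin{equation}\label{eq:Euler}
\nu(f)\le1+c+\sum_{p\in\sing(f)}(m_p-1).
\end{equation}

Choose circles $x_1=t_1$ and $x_2=t_2$ that are not contained in $G$. On each of them $f$ has at most
$2\sqrt n$ zeros, so at most $4\sqrt n=\frac2\pi\sqrt E$ components of $G$ meet them. Any other component
$\Gamma$ is a compact subset of an open square. It contains no closed geodesic, and it does not lie in a
line, as it contains a nodal loop. Hence $\langle x,\zeta\rangle$ attains its maximum and its minimum on $\Gamma$
at two different points. Every branch through either point is orthogonal to $\zeta$, so by \eqref{eq:local} both
points are nonsingular, and they are counted by $N^*_\zeta(f)$. The same holds for $\zeta^\perp$.
Theorem~\ref{thm:main} thus yields
\[
c\le\frac2\pi\sqrt E+\frac14\Big(\frac E{2\pi}-\sum_{p\in\sing(f)}m_p(m_p-1)\Big).
\]
Insert this in \eqref{eq:Euler}. Since $(m-1)(1-m/4)\le\frac12$ for all integers $m\ge2$, we obtain
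\eqref{eq:domains}.

Now let $\phi_j$ be a Dirichlet eigenfunction of $[0,1]^2$ with eigenvalue $E_j$. Extend it to the plane by odd
reflections. Then $f(x)=\phi_j(2x)$ is a toral eigenfunction with eigenvalue $4E_j$, and
$\nu(f)=4\nu(\phi_j)$. On each of the four nodal circles $x_k\in\{0,\frac12\}$, the normal derivative of $f$ is a
trigonometric polynomial of degree $O(\sqrt{E_j})$, which is nonzero because $\sing(f)$ is finite.
Hence $\#\sing(f)=4S_j+O(\sqrt{E_j})$, and \eqref{eq:domains} gives
\[
\nu(\phi_j)\le\frac{E_j}{8\pi}+\frac{S_j}2+O(\sqrt{E_j}).
\]
We conclude by Weyl's law for the square, $E_j=4\pi j+O(\sqrt j)$.
\end{proof}

\appendix

\section{Cases of equality}\label{sec:equality}

We give two families for which the first inequality in \eqref{eq:main} is an equality. In both, $m$ is a
positive integer and $(X,Y)=2\pi m(x_1,x_2)$.

\subsection{A nonsingular nodal set}
For $f=2\cos X+\cos Y$ the Newton polygon is a square of area $2m^2$. With $\zeta=(1,0)$, the system
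\eqref{eq:system} reads $\sin Y=0$, $\cos X=-\frac12\cos Y$. It has $4m^2=2|P(f)|$ solutions, all of them
nondegenerate. Theorem~\ref{thm:main} then forces $N_{\zeta^\perp}(f)=0$, in agreement with \cite{RW}, where
this function serves to show that $N_\zeta$ has no general lower bound.

\subsection{A union of geodesics}
The function
\[
f=\sin2X\sin Y+\sin X\sin2Y=2\sin X\sin Y(\cos X+\cos Y)
\]
has $n=5m^2$, and its Newton polygon is an octagon of area $14m^2$. Modulo $2\pi$, it vanishes to order $4$ at
$(X,Y)=(0,\pi),(\pi,0)$, and to order $2$ at $(0,0),(\pi,\pi)$. Hence
\[
\sum_{p\in\sing(f)}m_p(m_p-1)=(2\cdot12+2\cdot2)m^2=28m^2=2|P(f)| .
\]
In particular, the constant $1/2\pi=0.159\ldots$ in \eqref{eq:main} cannot be replaced by any number smaller than
$7/(5\pi^2)=0.141\ldots$.

\end{document}
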